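# Short Proofs for Strategies with Parallel Causes

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Visme and Winskel characterise the strategies with parallel causes that are unchanged by composition with copycat, and they place their model in a pseudo adjunction with general event structures. We give short, self-contained proofs of both theorems. The first comes from following paths in one acyclic graph, the second from one minimisation over finite partial orders. The adjunction is proved exactly as stated. The characterisation, as printed in 2016, is false in its "only if" direction, because two of its five axioms quantify over too many sets. We prove the equivalence with these two axioms restricted, which includes the printed "if" direction, and give counterexamples to the unrestricted form.

## 1. Introduction

Suppose Player's moves reach a game only through a relay, which forwards every move in either direction but may take its time. Player can still wait for an Opponent move before answering. Player can no longer make Opponent wait, or fix the order in which two independent moves of their own arrive. The relay is the copycat strategy, and it is natural to ask which behaviours pass through it unchanged.

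The main theorem on strategies in de Visme and Winskel's article [3, Theorem 7.1] answers this by five axioms, in a model where a move may have several coexisting causes. The model is justified by a second theorem [3, Theorem 5.5], which unfolds any general event structure into one of their structures by a pseudo right adjoint.

For the characterisation, [3] refers to the notes [7] and explains that the argument inherits much from the theorem of Rideau and Winskel [6] on strategies without parallel causes. The detailed account of that theorem in [1] passes through discrete fibrations over the Scott order, an approach recently extended to symmetry in [5]. We use neither that theorem nor fibrations. We describe the events of the composite with copycat and write down a comparison function $\theta$. Four of the axioms hold in every composite and make $\theta$ an embedding. The fifth makes it surjective.

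The adjunction is proved in full in [4]. That article first develops a structure theory of extremal realisations: existence by colimits and Zorn's lemma, a lemma exchanging projections with total maps, and a description of the maps out of an extremal realisation. Here Lemma 3.1 suffices in place of that theory.

Several ingredients are borrowed.

- Counting the pairs in a finite order appears in [4, §4] for total maps, and induction along causal dependency is used there too. Our step is to minimise over *partial* maps while retaining one chosen label.
- Presenting an interaction by matching configurations and the order they generate is the method of [6, 1].
- That Player moves carry the information in a strategy is familiar from +-covered configurations, as in [2].
- As we recall, [7] also phrases receptivity through unambiguous configurations, and we claim no priority for that formulation.

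Statements quoted from [3] are those of its July 2016 arXiv version. We do not treat its probabilistic results. Section 5 shows what fails in the printed characterisation, and also that the strategies so defined are not closed under composition.

## 2. Event structures

### 2.1 Events with an equivalence

An *event structure* $(E,\le,\mathrm{Con})$ is a partial order in which each $[e]=\{e'\mid e'\le e\}$ is finite, together with a nonempty family of finite *consistent* sets. The family contains the singletons and is closed under subsets and down-closure. Write $[X]$ for the down-closure of $X$, $[e)$ for $[e]\setminus\{e\}$, and $e\lessdot e'$ when $e'$ covers $e$. The set $\mathcal C(E)$ of finite *configurations* consists of the consistent down-closed sets. An event $e\notin x$ is *enabled* at $x\in\mathcal C(E)$ if $x\cup\{e\}\in\mathcal C(E)$.

An *ese* is an event structure with an equivalence $\equiv$ on its events. A *map* $f:P\to Q$ of ese's is a partial function such that:

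- on equivalent events, $f$ is either undefined on both or takes equivalent values;
- for $x\in\mathcal C(P)$ we have $fx\in\mathcal C(Q)$, and $f(p)\equiv f(p')$ implies $p\equiv p'$ for $p,p'\in x$.

Two maps are *equivalent* if they have the same domain and equivalent values.

A set of events is *unambiguous* if no two distinct members are equivalent. An *edc* is an ese in which every $[p]$ is unambiguous. An event structure is regarded as an edc with the identity equivalence.

### 2.2 General event structures

A *general event structure* $(A,\mathrm{Con},\vdash)$ has a nonempty, subset-closed family of finite consistent sets, and an enabling relation $X\vdash a$ between consistent sets and events. Enabling persists when $X$ grows to a larger consistent set.

A *configuration* is a set $x$ whose finite subsets are consistent and in which every event ends a *securing chain*. This is a sequence $a_1,\dots,a_n$ in $x$ with $\{a_1,\dots,a_{i-1}\}\vdash a_i$ for all $i$. Consequently:

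> (U) A union of configurations that all lie within one configuration is a configuration.

A *map* is a partial function $f$ that preserves consistent sets, is injective on them where defined, and satisfies $fX\vdash f(a)$ whenever $X\vdash a$ and $f(a)$ is defined.

An ese $Q$ yields a general event structure $\mathit{ges}(Q)$. Its events are the equivalence classes of $Q$, and its consistent sets are the images $Y_\equiv$ of consistent sets $Y$. For consistent $X$, we put $X\vdash e$ when $[q]_\equiv\subseteq X\cup\{e\}$ for some $q\in e$. On maps, $\mathit{ges}$ takes the induced function on classes.

## 3. A pseudo adjunction

### 3.1 Realisations

Fix a general event structure $A$. A *realisation* is a partial order $R$ with every $[e]$ finite, labelled in $A$ so that the labels of each down-closed subset form a configuration. Write $\operatorname{im}R$ for its set of labels.

A *map* $R\to R'$ is a partial surjection that preserves labels and down-closed subsets. When one exists we write $R'\preceq R$. For instance, a down-closed subset of $R$ is a realisation $\preceq R$.

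A realisation is *extremal* if every total map out of it is an isomorphism. It is a *prime extremal* if it also has a greatest element, whose label is written $\mathit{top}(R)$. Prime extremals are finite.

For finite $R$ define its *size* to be $\|R\|=\sum_{e\in R}|[e]|$.

**Lemma 3.1.** *Let $R$ be a finite realisation.*

1. *If $g:R\to R'$ is a map then $\|R'\|\le\|R\|$, with equality only if $g$ is an isomorphism.*
2. *For each $a\in\operatorname{im}R$ there is a prime extremal $p\preceq R$ with $\mathit{top}(p)=a$, such that every map from $p$ to a realisation containing the label $a$ is an isomorphism.*

*Proof.* (1) Choose a preimage $e$ for each $e'\in R'$. The set $g[e]$ is down-closed, so $[e']\subseteq g[e]$ and $|[e']|\le|[e]|$. Summing gives the inequality. In the case of equality, every element of $R$ was chosen and $[g(e)]=g[e]$ throughout. So $g$ is a bijection and an order isomorphism.

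(2) Among the realisations $\preceq R$ that contain the label $a$, take $p$ of least size. By (1), every map from $p$ to a realisation containing $a$ is an isomorphism. This applies to all total maps out of $p$, so $p$ is extremal. It also applies to the restriction $p\to[e]$, where $e$ is labelled $a$, so $e$ is greatest in $p$. ∎

### 3.2 The right adjoint

The events of $\mathit{er}(A)$ are the prime extremals, one from each isomorphism class, ordered by $\preceq$. Two are equivalent when they have the same $\mathit{top}$. A finite set $X$ is consistent when $\mathit{top}[X]$ is a configuration of $A$.

We check that this is an ese. By Lemma 3.1(1), $\preceq$ is antisymmetric. Each $[p]$ is finite, since its members have bounded size and labels in the finite set $\operatorname{im}p$. Maps do not introduce labels, and Lemma 3.1(2) supplies a prime extremal below $p$ for each label of $p$. Therefore
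$$\mathit{top}[p]=\operatorname{im}p. \tag{1}$$
So singletons are consistent, and subsets of consistent sets are consistent by (U). Closure under down-closure is immediate.

The function $\mathit{top}$ induces a map $\mathit{ges}(\mathit{er}(A))\to A$. It is injective on classes and preserves consistency. Suppose $X\vdash\{p\}_\equiv$ with $[p]_\equiv\subseteq X\cup\{\{p\}_\equiv\}$, and put $a=\mathit{top}(p)$. By (1), $\operatorname{im}p\subseteq\mathit{top}X\cup\{a\}$. A securing chain for $a$ in $\operatorname{im}p$, stopped at the first occurrence of $a$, shows that $\mathit{top}X\vdash a$.

**Theorem 3.2** ([3, Theorem 5.5]). *For every ese $Q$ and map $f:\mathit{ges}(Q)\to A$ there is a map $h:Q\to\mathit{er}(A)$ with $f=\mathit{top}\circ\mathit{ges}(h)$. Any two such maps are equivalent.*

*Proof.* Put $\varphi(q)=f(\{q\}_\equiv)$. The required equation says that $\mathit{top}\circ h=\varphi$ as partial functions. This determines $h$ up to equivalence.

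Let $z\in\mathcal C(Q)$. Listing $z$ in an order compatible with $\le$ gives a securing chain in $\mathit{ges}(Q)$. Hence $\varphi z$ is a configuration of $A$. Also, as $z_\equiv$ is consistent, $\varphi$ identifies only equivalent events of $z$.

We define $h$ on the domain of $\varphi$ by recursion along $\le$, maintaining
$$\mathit{top}(h(q))=\varphi(q)\qquad\text{and}\qquad [h(q))\subseteq h[q). \tag{2}$$
Let $a=\varphi(q)$ and suppose (2) holds below $q$. Then $x=h[q)$ is finite and down-closed. By (1), the labels occurring in its members make up $\varphi[q)$.

Let $R$ be the disjoint union of the members of $x$, with a new greatest element labelled $a$. Its set of labels is the configuration $\varphi[q]$. A proper down-closed subset of $R$ is a union of down-closed subsets of members of $x$, so its labels form a configuration by (U). Thus $R$ is a realisation. Let $h(q)$ be a prime extremal given by Lemma 3.1(2) for $R$ and $a$.

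To verify (2), take $p'$ strictly below $h(q)$. By the choice of $h(q)$, we have $\mathit{top}(p')\ne a$. A map $g:R\to p'$ therefore reaches the greatest element of $p'$ from some summand $r\in x$. The image $gr$ is down-closed, so it is all of $p'$. Hence $p'\preceq r$, and $p'\in x$.

For $z\in\mathcal C(Q)$, (2) makes $hz$ down-closed with $\mathit{top}(hz)=\varphi z$. So $hz$ is a configuration. The conditions on $\equiv$ follow from those just noted for $\varphi$. ∎

## 4. Strategies based on edc's

### 4.1 The axioms

A *game* $A$ is an event structure whose events are positive (Player) or negative (Opponent). Write $X^+$ and $X^-$ for the positive and negative members of $X$. The dual $A^\perp$ reverses polarity, and $\parallel$ places structures side by side.

A *pre-strategy* is a total map $\sigma:S\to A$ from an edc $S$, whose events take their polarities from $A$. An *isomorphism* of pre-strategies is a bijection over $A$ that preserves and reflects order, consistency and equivalence.

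A configuration $x$ of $S$ is unambiguous exactly when $\sigma$ is injective on it. For such $x$ and $s,s'\in x$,
$$\sigma(s)\le\sigma(s')\implies s\le s', \tag{3}$$
because $\sigma[s']$ is down-closed and so contains $\sigma(s)$.

The axioms are as follows.

- **(I) Innocence.** If $s\lessdot s'$, and $s$ is positive or $s'$ is negative, then $\sigma(s)\lessdot\sigma(s')$.
- **(R) ∃-receptivity.** If $x\in\mathcal C(S)$ is *unambiguous* and a negative $a$ is enabled at $\sigma x$, then some $s$ with $\sigma(s)=a$ is enabled at $x$.
- **(C) +-consistency.** A finite *down-closed* $X\subseteq S$ is consistent if $\sigma X$ and $[X]^+$ are.
- **(N) Non-redundancy.** Negative events $s\equiv s'$ with $[s)=[s')$ are equal.
- **(E) ≡-saturation.** If $\sigma(s)=\sigma(s')$ then $s\equiv s'$.

The axioms printed in [3] are these without the two italicised restrictions, so they imply ours.

Copycat $\gamma_A:CC_A\to A^\perp\parallel A$ is the identity on events, and makes each Player move depend on its copy in the other component. Its finite configurations are thus the pairs $(u,y)$ of configurations of $A$ with $u^-\subseteq y$ and $y^+\subseteq u$, taking polarities in $A$.

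The composite $\gamma_A\odot\sigma$ is formed in two steps. First take the pullback in edc's of $\sigma\parallel A$ and $\gamma_A$, ignoring polarity. Then *hide*: restrict order, consistency and equivalence to the events over the right-hand copy of $A$.

**Theorem 4.1.** *A pre-strategy $\sigma$ satisfies $\sigma\cong\gamma_A\odot\sigma$ if and only if it satisfies* (I), (R), (C), (N) *and* (E).

The proof occupies the rest of the section.

### 4.2 Interaction with copycat

Take $S$ and $A$ to be disjoint. A *state* is a set $w=x\cup y$ with $x\in\mathcal C(S)$, $y\in\mathcal C(A)$ and
$$\sigma(x^-)\subseteq y,\qquad y^+\subseteq\sigma x.$$
Equivalently, it is a finite configuration of $S\parallel A$ whose image is a configuration of copycat. We call $x$ its *hidden* part and $y$ its *visible* part. A finite union of states is a state as soon as it is consistent in $S\parallel A$.

An unambiguous state carries a directed graph with these edges between its elements:

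- $e\to e'$ when $e<e'$ in $S$ or in $A$;
- $s\to\sigma(s)$ for positive hidden $s$;
- $\sigma(s)\to s$ for negative hidden $s$.

**Lemma 4.2.** *The graph of an unambiguous state $w=x\cup y$ is acyclic, so reachability is a partial order $\le_w$. On $y$ this order is generated by the pairs*

1. *$(a,a')$ with $a<a'$ in $A$, and*
2. *$(\sigma(n),\sigma(p))$ with $n<p$ in $x$, where $n$ is negative, $p$ is positive and $\sigma(p)\in y$.*

*Proof.* An excursion from $x$ into $y$ and back has the form $p\to\sigma(p)\to\cdots\to\sigma(n)\to n$, with $p$ positive, $n$ negative and $\sigma(p)<\sigma(n)$. By (3), $p<n$. So every nonempty path between hidden events ascends strictly in $S$. No cycle therefore meets $x$, and none lies within $y$.

An excursion from $y$ into $x$ and back has the form $\sigma(n)\to n\to\cdots\to p\to\sigma(p)$. These excursions give exactly the pairs of the second kind. ∎

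By the definition of the edges, the states contained in $w$ are exactly its $\le_w$-down-closed subsets, and they inherit their order from $w$. Call an unambiguous state a *prime* if it has a greatest element, its $\mathit{top}$. Writing $[e]_w$ for down-closure in $w$, we obtain:

> (P) The primes contained in an unambiguous state $w$ are the sets $[e]_w$ for $e\in w$. In particular, each is determined by its top.

**Proposition 4.3.** *Order the primes by inclusion. Let a finite set of primes be consistent when its union is consistent in $S\parallel A$, and let two primes be equivalent when their tops are. The result is the pullback in edc's of $\sigma\parallel A$ and $\gamma_A$, with projections $\mathit{top}$ and $(\sigma\parallel A)\circ\mathit{top}$.*

*Proof.* By (P), the primes below a given prime correspond to its elements, which are finite in number and pairwise inequivalent. So the primes form an edc. For a finite configuration $z$ of primes, $\mathit{top}\,z=\bigcup z$ is a state, so both projections are maps.

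Since $\gamma_A$ is the identity on events, a cone from an edc $Q$ amounts to a map $f:Q\to S\parallel A$ taking finite configurations to states. Each $f[q]$ is unambiguous because $[q]$ is. Where $f(q)$ is defined, put $h(q)=[f(q)]_{f[q]}$, so that $\mathit{top}\circ h=f$.

For $q'\le q$ in the domain of $f$, (P) gives $h(q')=[f(q')]_{f[q]}$. So every prime below $h(q)$ lies in $h[q]$. For $z\in\mathcal C(Q)$ it follows that $hz$ is down-closed, and its union lies in the state $fz$. The conditions on $\equiv$ come from $f$, so $h$ is a map.

Any mediating map $h'$ has $h'(q)\subseteq\bigcup h'[q]=f[q]$, with top $f(q)$. Hence $h'=h$ by (P). ∎

### 4.3 The events of the composite

Write $\tau:T\to A$ for $\gamma_A\odot\sigma$. Thus $T$ consists of the primes with visible top, and $\tau=\mathit{top}$. By (P), $\tau$ is an order isomorphism from $[t]\subseteq T$ to the visible part of $t$ under $\le_t$.

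For $s\in S$, the set $w_s=[s]\cup\sigma[s]$ is an unambiguous state. Define
$$\theta:S\to T,\qquad\theta(s)=[\sigma(s)]_{w_s}.$$
Then $\tau\theta=\sigma$.

**Lemma 4.4.** *For every pre-strategy $\sigma$:*

1. *$\theta$ restricts to a bijection $S^+\to T^+$, and for positive $s$ the hidden part of $\theta(s)$ is $[s]$;*
2. *a negative $t\in T$ equals $\{\tau(t)\}\cup\bigcup[t)$;*
3. *a finite down-closed $Z\subseteq T$ has union $[\theta^{-1}(Z^+)]\cup\tau Z$.*

*Proof.* (1) For positive $s$, the edge $s\to\sigma(s)$ gives $[s]\subseteq\theta(s)\subseteq w_s$. This identifies the hidden part and proves injectivity. Now let $t=x\cup y$ be positive, and let $s\in x$ lie over its top. Then $[s]\cup(y\cap\sigma[s])$ is a state inside $t$ containing the top, so it equals $t$. Hence $t\subseteq w_s$, and $t=\theta(s)$ by (P).

(2) Every edge into a negative visible event starts at a visible event. So every element of $t$ other than the top lies in a smaller prime with visible top.

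(3) The visible part of each $t$ is $\tau[t]$. By (2) and induction, a hidden event in a member of $Z$ lies in a positive member of $Z$. Now apply (1). ∎

**Corollary 4.5.** *For every pre-strategy $\sigma$, the composite $\tau$ satisfies* (I), (C), (N) *and* (E).

*Proof.* (E) holds by construction, and (N) by Lemma 4.4(2). For (C), consistency of $Z^+$ makes the hidden part in Lemma 4.4(3) consistent, and $\tau Z$ is the visible part.

For (I), let $t\lessdot t'$. Then $\tau(t')$ covers $\tau(t)$ in the visible part of $t'$, so the two form a generating pair of Lemma 4.2. If $t$ is positive or $t'$ is negative, the pair is of the first kind. It is a covering pair in $A$ too, since an intermediate event would be intermediate in $t'$. ∎

### 4.4 Stability under copycat

**Lemma 4.6.** *If $\sigma$ satisfies* (I), (C), (N) *and* (E)*, then $\theta$ is an isomorphism onto a down-closed part of $T$. That is, it is injective, satisfies $\theta[s]=[\theta(s)]$, and preserves and reflects consistency and equivalence.*

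*Proof.* The bijection $\sigma:[s]\to\sigma[s]$ is an order isomorphism when $\sigma[s]$ carries $\le_{w_s}$. In one direction, each generating pair of Lemma 4.2 comes from an ordered pair in $[s]$, by (3) or by definition. In the other, each covering pair in $[s]$ either runs from a negative to a positive event, or gives a pair of the first kind by (I).

So the visible part of $\theta(s)$ is all of $\sigma[s]$. For $s'\le s$ we have $w_{s'}\subseteq w_s$, and hence $\theta(s')=[\sigma(s')]_{w_s}$. Therefore $\theta[s]=[\theta(s)]$ and $\theta[s)=[\theta(s))$.

We show by induction on $|[s]|$ that $\theta(s)=\theta(s')$ implies $s=s'$. For positive events this is Lemma 4.4(1). For negative events, $\theta[s)=\theta[s')$ gives $[s)=[s')$ by induction, and (E) and (N) then give $s=s'$.

By (E), equivalence in $S$ means having the same image in $A$, as it does in $T$. For consistency it suffices to consider finite down-closed $X$. By Lemma 4.4(3), $\theta X$ is consistent exactly when $X^+$ and $\sigma X$ are. By (C), this holds exactly when $X$ is consistent. ∎

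*Proof of Theorem 4.1.* **If.** By Lemma 4.6 it remains to show that each $t\in T$ is in the image of $\theta$. We use induction on $|[t]|$. Positive events are covered by Lemma 4.4(1), so let $t$ be negative with top $a$.

By induction and Lemma 4.6, $[t)=\theta x$ for an unambiguous $x\in\mathcal C(S)$. The event $a$ is enabled at $\sigma x=\tau[t)$, so (R) supplies an $s$ over $a$ enabled at $x$. Then
$$[\theta(s))=\theta[s)\subseteq\theta x=[t),$$
and Lemma 4.4(2) gives $\theta(s)\subseteq t$. These primes have the same top, so they are equal by (P).

**Only if.** Suppose $\sigma\cong\tau$, by any isomorphism. By Corollary 4.5, $\sigma$ satisfies (I), (C), (N) and (E), so Lemma 4.6 applies. It remains to prove (R), and we may do so for $\tau$.

Let $z\in\mathcal C(T)$ be unambiguous, and let a negative $a$ be enabled at $\tau z$. The state $\bigcup z$ has visible part $\tau z$ and hidden part $x=[\theta^{-1}(z^+)]$. Now $\theta x=[z^+]\subseteq z$, the function $\theta$ is injective, and $\tau$ is injective on $z$. So $\sigma=\tau\theta$ is injective on $x$.

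As $a$ is negative, $w=\bigcup z\cup\{a\}$ is therefore an unambiguous state. By (P), $z\cup\{[a]_w\}$ is the set of all primes in $w$ with visible top, and so is a configuration of $T$. Thus $[a]_w$ is an event over $a$ enabled at $z$. ∎

Taking $A=B^\perp\parallel C$ gives the two-sided form of the theorem, with both copycats attached in one interaction before hiding.

## 5. On the printed axioms

Each of the two restrictions in Section 4.1 is needed. The first looks like the repair of a misprint.

**Example 5.1.** Let $A$ have conflicting negative events $n,n'$ and an independent positive event $p$. Obtain $S$ by adding $n<p$, so that $p$ inherits the conflict with $n'$. Let $\sigma$ be the identity on events.

Our five axioms hold, so $\sigma\cong\gamma_A\odot\sigma$. But $X=\{p,n'\}$ is inconsistent in $S$, while $\sigma X$ and $[X]^+=\{p\}$ are consistent. The printed +-consistency fails. □

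**Example 5.2.** Let $A$ have positive events $d,b,c$ and a negative event $a$, with $d<b<a$ and $d<c<a$. Let $S$ have events $d_1,d_2,b,c$, with
$$d_1<b,\qquad d_2<c,\qquad d_1\equiv d_2.$$
All sets are consistent in both structures, and $\sigma$ erases subscripts.

The only configuration whose image enables $a$ is $S$ itself, which is ambiguous. So (R) holds vacuously. The other axioms are immediate, and $\sigma\cong\gamma_A\odot\sigma$. One can also see directly that the composite has no event over $a$, since any state containing $a$ contains both $d_1$ and $d_2$.

But $a$ is enabled at $\sigma S$, and $S$ has no event over $a$. The printed ∃-receptivity fails. □

This example needs an Opponent move with two immediate predecessors. If every negative event of $A$ has at most one, then (R) and (C) imply the printed ∃-receptivity. Indeed, let a negative $a$ be enabled at $\sigma x$. Apply (R) at $[s]$, where $s\in x$ lies over the immediate predecessor of $a$, or at $\emptyset$ if there is none. By (C), the event obtained is enabled at $x$.

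The same phenomenon affects composition in general. Pre-strategies $\sigma:S\to B$ and $\upsilon:U\to B^\perp\parallel C$ are composed by taking the pullback of $\sigma\parallel C$ and $\upsilon$ in edc's, then hiding the events over $B$.

**Example 5.3.** Let $B$ be the game of Example 5.2 with $a$ deleted, and let $\sigma:S\to B$ be as there. Let $C$ have positive events $b',c'$, both below a negative event $a'$. Obtain $U$ from $B^\perp\parallel C$ by adding $b<b'$ and $c<c'$, and let $\upsilon$ be the identity on events. There is no conflict anywhere. Both $\sigma$ and $\upsilon$ satisfy all five axioms, even as printed.

The pullback has no event over $a'$. The history of such an event would project to a configuration of $U$ containing $b$ and $c$. Its projection to $S\parallel C$ would then contain $d_1$ and $d_2$. The history would be ambiguous, which is impossible in an edc.

On the other hand, extend $S$ by events $b'>b$ and $c'>c$. This edc has evident maps to $S\parallel C$ and $U$, which form a cone. The mediating map yields an unambiguous configuration of $\upsilon\odot\sigma$ with image $\{b',c'\}$, at which $a'$ is enabled. So $\upsilon\odot\sigma$ violates (R). □

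Thus, with either form of the axioms, strategies are not closed under this composition. Theorem 4.1 does not depend on closure, but the bicategory described in [3] does. We do not attempt its repair here.
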